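\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\B}{\overline{\mathbb B}^{n+1}}
\newcommand{\Sp}{\overline{\mathbb S}^n_+}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A monotone support function for the capillary\\ mean curvature type flow in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the mean curvature type flow of Wang and Weng, started from a star-shaped capillary hypersurface in the unit ball, exists for all time and converges to a spherical cap. We show that a normalized support function is a supersolution of a linear parabolic Neumann problem. This one fact gives the height estimate and the gradient estimate, and it identifies the limit. The proof covers every contact angle $\theta\in(0,\pi)$ and gives convergence of the whole flow.

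\medskip
\noindent\textbf{Keywords} Mean curvature type flow $\cdot$ capillary boundary $\cdot$ support function $\cdot$ maximum principle

\noindent\textbf{Mathematics Subject Classification} 53E10, 35K93
\end{abstract}

\section{Introduction}

This paper concerns a volume preserving flow of hypersurfaces in the unit ball $\mathbb B^{n+1}\subset\mathbb R^{n+1}$, $n\ge2$, which meet the unit sphere $\mathbb S^n$ at a constant angle. Our aim is to derive its long-time behavior from a single differential inequality.

For closed hypersurfaces, Huisken \cite{Hu} kept the enclosed volume fixed by adding a nonlocal term to the mean curvature flow. Guan and Li \cite{GL} found a local alternative, whose speed is the integrand of the Minkowski formula, and proved that it deforms star-shaped hypersurfaces into round spheres. Wang and Xia discovered a Minkowski formula for hypersurfaces with boundary in a ball \cite{WX1}, and treated the associated flow for free boundaries \cite{WX2}. Its capillary version, introduced by Wang and Weng \cite{WW}, is as follows.

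Fix $\theta\in(0,\pi)$ and a unit vector $a$, and consider the conformal Killing field
\[
X=X_a:=\ip xa x-\tfrac12(1+|x|^2)a .
\]
Let $\Sigma\subset\B$ be a smooth, compact, connected, embedded hypersurface with $\Sigma\cap\mathbb S^n=\partial\Sigma\neq\emptyset$. Let $\Omega$ be one of the two regions into which it cuts the ball, $\nu$ the unit normal pointing out of $\Omega$, and $H$ the mean curvature. We call $\Sigma$ \emph{capillary} if $\ip x\nu=-\cos\theta$ on $\partial\Sigma$, and \emph{star-shaped} if $\ip X\nu>0$ on $\Sigma$. The flow is a family of such hypersurfaces $\Sigma_t=x(M,t)$, starting from a given $\Sigma_0$, with
\begin{equation}\label{flow}
\begin{aligned}
\ip{\partial_tx}{\nu}&=f:=n\ip xa+n\cos\theta\,\ip\nu a-H\ip X\nu &&\text{in } M\times[0,T),\\
\ip x\nu&=-\cos\theta,\qquad |x|=1 &&\text{on }\partial M\times[0,T).
\end{aligned}
\end{equation}

Wang and Weng \cite[Theorem 1.1]{WW} proved long-time existence, uniform estimates and subsequential convergence to spherical caps, provided that $|\cos\theta|<\frac{3n+1}{5n-1}$. They bound the height by barriers and recognize the limits through a decreasing energy. The main work is a gradient estimate, based on an auxiliary function containing the distance to the boundary, and this is where the condition on $\theta$ enters. Later versions in other geometries \cite{MW,CC,Guo1,Guo2} also carry conditions on the angle. For strictly convex initial data and $\theta\le\pi/2$, convergence was proved by Hu, Wei, Yang and Zhou \cite{HWYZ}.

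We prove the following statement, which contains the theorem of Wang and Weng.

\begin{thm}\label{main}
Let $\theta\in(0,\pi)$ and let $\Sigma_0$ be a star-shaped capillary hypersurface in the unit ball. Then flow \eqref{flow} exists for all time, remains star-shaped and satisfies uniform $C^\infty$ estimates. As $t\to\infty$, $\Sigma_t$ converges in $C^\infty$ to the unique capillary spherical cap that is star-shaped, is symmetric about the axis $\mathbb Ra$, and encloses the same volume as $\Sigma_0$.
\end{thm}

A flat disk counts as a spherical cap. As always for parabolic boundary value problems, the higher order estimates hold on $[\tau,\infty)$ for each $\tau>0$, and on $[0,\infty)$ when $\Sigma_0$ satisfies the compatibility conditions that are necessary for smoothness at $t=0$.

The proof rests on the function
\begin{equation}\label{ubar}
\bar u:=\frac{\ip X\nu}{\frac12(1+|x|^2)+\cos\theta\,\ip x\nu}.
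\end{equation}
Its denominator is at least $\frac12\sin^2\theta$. We show that $\bar u$ has zero conormal derivative and is a supersolution of a linear parabolic equation with no zeroth order term. Hence $\min\bar u$ does not decrease. A positive lower bound for $\ip X\nu$ controls the height as well as the gradient, because $X$ vanishes at $\pm a$. The strong maximum principle, applied to the same inequality, shows that every limit is a cap. Neither barriers nor the energy are needed, and the only results we quote are standard facts on parabolic equations.

The idea of dividing the support function by a function with the same Robin boundary condition comes from the half-space. There Wang, Weng and Xia \cite{WWX} and Mei, Wang and Weng \cite{MWW} used $\ip x\nu/(1+\cos\theta\ip\nu e)$, where $e$ is the outer normal of the half-space, and reached all angles. The operator $\cL$ below is modeled on the one in \cite{MWW}. The vector field $Z$ of Section \ref{sec2} and its integral identities are due to Wang and Xia \cite{WX1} (see also \cite{WW}), and the conformal coordinates of Section \ref{sec3} are those of \cite{WX2,WW}. We include the short proofs of what we use. To our knowledge, the use of the denominator in \eqref{ubar} and the identity \eqref{key} are new.

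As a by-product, the flow proof of the isoperimetric inequality in \cite{WW} extends to all angles. Put $E(\Sigma):=|\Sigma|-\cos\theta\,|\partial\Omega\cap\mathbb S^n|$.

\begin{cor}\label{cor}
Let $\theta\in(0,\pi)$, let $\Sigma_0$ be a star-shaped capillary hypersurface, and let $\cC$ be the cap in Theorem \ref{main}. Then $E(\Sigma_0)\ge E(\cC)$, with equality only if $\Sigma_0$ is a spherical cap.
\end{cor}

\noindent\textit{Outline.} Section \ref{sec2} collects identities on a fixed capillary hypersurface. Section \ref{sec3} writes the flow as an equation on the hemisphere. Section \ref{sec4} contains the inequality for $\bar u$ and the proofs of the theorem and the corollary.

\section{Preliminaries}\label{sec2}

We write $D$ for the Euclidean derivative and $\nabla,\Delta,\dv$ for the operators of $\Sigma$. The tangential part of a vector $Y$ is $Y^T$, the Weingarten map is $h(Y)=D_Y\nu$, and $H=\tr h$. The outward unit conormal of $\partial\Sigma$ is $\mu$.

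\subsection{Pointwise identities}

Throughout we abbreviate
\[
c=\cos\theta,\qquad p=\ip xa,\qquad q=\tfrac12(1+|x|^2),\qquad s=\ip x\nu,\qquad \alpha=\ip a\nu,
\]
so that $X=px-qa$. With $\xi:=x+c\nu$, define
\[
u:=\ip X\nu=ps-q\alpha,\qquad \ell:=\ip\xi a=p+c\alpha,\qquad w:=\tfrac12\big(|\xi|^2+\sin^2\theta\big)=q+cs .
\]
Then $f=n\ell-Hu$, $\bar u=u/w$ and $w\ge\frac12\sin^2\theta$. The definitions give at once
\begin{equation}\label{alg1}
\ell s-w\alpha=u,\qquad wp-\ell q=cu .
\end{equation}
We also need two tangent vector fields and a symmetric endomorphism:
\[
P:=\alpha x-sa,\qquad Z:=X^T+cP=\ell x-wa-u\nu,\qquad A:=\ell I-uh .
\]
Note that $\tr A=f$. Using $|x|^2=2q-1$ and \eqref{alg1}, we find
\begin{align}
\ip Zx&=\ell(2q-1)-wp-us=\ell(q-1)-u(s+c),\label{Zx}\\
|Z|^2+u^2&=|\ell x-wa|^2=\ell^2(2q-1)-2\ell wp+w^2=w^2-\ell^2-2c\ell u.\notag
\end{align}
Together these two lines give
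\begin{equation}\label{alg2}
|Z|^2-\ell\ip Zx+q\ell^2=w^2-u^2+\ell u(s-c).
\end{equation}
Finally, $D_Y\xi=(I+ch)Y$ for tangent $Y$, and $\nabla s=h(x^T)$, $\nabla\alpha=h(a^T)$. Therefore
\begin{equation}\label{grad}
\nabla\ell=(I+ch)a^T,\qquad \nabla w=(I+ch)x^T,\qquad \nabla u=h(X^T)-P .
\end{equation}

\subsection{Boundary and integral identities}

\begin{prop}\label{bdry}
On the boundary of a capillary hypersurface, $\mu$ is a principal direction, $\ip Z\mu=0$ and $\nabla_\mu\bar u=0$.
\end{prop}

\begin{proof}
On $\partial\Sigma$ we have $q=1$, $s=-c$ and $x=\sin\theta\,\mu-c\nu$. Hence $w=\sin^2\theta$ and $\ell=\sin\theta\ip a\mu$. Differentiating $s=-c$ along $\partial\Sigma$ shows that $h(x^T)=\sin\theta\,h(\mu)$ is orthogonal to $\partial\Sigma$, so $h(\mu)=k\mu$ for some function $k$. By \eqref{Zx}, $\sin\theta\ip Z\mu=\ip Zx=0$, that is, $\ip X\mu=-c\ip P\mu$. By \eqref{alg1},
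\[
u=-c\sin\theta\ip a\mu-\alpha\sin^2\theta=-\sin\theta\,\ip P\mu .
\]
Now \eqref{grad} gives
\[
\nabla_\mu u=-(1+ck)\ip P\mu=\frac{1+ck}{\sin\theta}\,u,\qquad
\nabla_\mu w=(1+ck)\sin\theta=\frac{1+ck}{\sin\theta}\,w .
\]
Thus $\nabla_\mu(u/w)=0$.
\end{proof}

\begin{prop}\label{vol}
On a capillary hypersurface, $\dv Z=f$ and $\int_\Sigma f=0$. In particular, flow \eqref{flow} preserves the enclosed volume.
\end{prop}

\begin{proof}
We differentiate $Z=\ell x^T-wa^T$, using $\nabla_Yx^T=Y-sh(Y)$, $\nabla_Ya^T=-\alpha h(Y)$, \eqref{alg1} and \eqref{grad}:
\begin{equation}\label{DZ}
\nabla_YZ=A(Y)+\ip{(I+ch)a^T}{Y}\,x^T-\ip{(I+ch)x^T}{Y}\,a^T .
\end{equation}
The last two terms cancel in the trace, so $\dv Z=\tr A=f$. Since $\ip Z\mu=0$, the integral of $f$ vanishes. Along the flow this integral equals $\frac d{dt}|\Omega_t|$.
\end{proof}

\section{A scalar equation}\label{sec3}

\subsection{Conformal coordinates}

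The inversion $\varphi(x)=2(x+a)/|x+a|^2-a$ is an involution which exchanges $\B\setminus\{-a\}$ with the half-space $\{\ip ya\ge0\}$ and sends $a$ to $0$. From $|x+a|^2=2(p+q)$ and $\ip X{x+a}=(p-1)(p+q)$ we obtain
\[
d\varphi_x(X)=\frac{X-(p-1)(x+a)}{p+q}=\varphi(x),
\]
so $X$ corresponds to the position vector of the half-space. Let $\Sp=\{z\in\mathbb S^n:\ip za\ge0\}$, with round metric $\sigma$, gradient $\nabla^\sigma$ and outward unit conormal $\eta$. Then $(z,r)\mapsto\varphi(e^rz)$ identifies $\Sp\times\mathbb R$ with $\B\setminus\{\pm a\}$. In these coordinates $X=\partial_r$, and the Euclidean metric of the ball is
\[
\Lambda^2(dr^2+\sigma),\qquad \Lambda=\frac{2e^r}{|e^rz+a|^2}=\frac1{\cosh r+\ip za}.
\]

A star-shaped hypersurface avoids the zeros $\pm a$ of $X$ and is transversal to $\partial_r$. Its projection to $\Sp$ is therefore a local diffeomorphism, taking interior to interior and boundary to boundary. By compactness it is a covering, and hence a diffeomorphism. Thus $\Sigma=\{r=\rho(z)\}$ and $\Omega=\{r<\rho(z)\}$ for a smooth function $\rho$. With $v=\sqrt{1+|\nabla^\sigma\rho|^2}$ we have
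\begin{equation}\label{uv}
\nu=\frac{\partial_r-\nabla^\sigma\rho}{\Lambda v},\qquad u=\frac\Lambda v=\frac1{v\,(\cosh\rho+\ip za)} .
\end{equation}
Conversely, every such graph is properly embedded and star-shaped.

The mean curvature of the graph in the metric $dr^2+\sigma$ is $-\dv_\sigma(\nabla^\sigma\rho/v)$. The conformal change multiplies it by $\Lambda^{-1}$ and adds terms of first order in $\rho$. The normal speed of a moving graph is $u\,\partial_t\rho$, and the outer unit normal of $\mathbb S^n$ is $\Lambda^{-1}\eta$. So, up to reparametrization, \eqref{flow} is equivalent to $\partial_t\rho=n\ell/u-H$ with the angle condition, that is,
\begin{equation}\label{scalar}
\begin{aligned}
\partial_t\rho&=\dv_\sigma\Big(\frac{\nabla^\sigma\rho}{\Lambda v}\Big)+b(z,\rho,\nabla^\sigma\rho)&&\text{in }\Sp\times[0,T),\\
\sigma(\nabla^\sigma\rho,\eta)&=c\,v&&\text{on }\partial\Sp\times[0,T),
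\end{aligned}
\end{equation}
with $\rho(\cdot,0)=\rho_0$. Here $\Lambda$ is evaluated at $(z,\rho)$, and $b$ is a smooth function of all its arguments whose form will not matter.

This is a quasilinear problem with a conormal boundary condition. When $\rho$ and $\nabla^\sigma\rho$ are bounded, it is uniformly parabolic, and it is uniformly oblique because $|c|<1$. We use the following standard facts, as does \cite{WW}. They follow from short-time existence, the H\"older estimate for the gradient, and Schauder theory; see \cite{L1} and \cite[Chapters IV, VIII and XIII]{L2}.

\begin{itemize}
\item[(P1)] If $\rho_0$ is smooth and satisfies the boundary condition, then \eqref{scalar} has a unique solution on a maximal interval $[0,T^*)$. It is of class $C^{2+\beta,1+\beta/2}$ up to $t=0$, for some $\beta\in(0,1)$, and smooth for $t>0$.
\item[(P2)] If $|\rho|+|\nabla^\sigma\rho|$ is bounded on $\Sp\times[0,T^*)$, then $T^*=\infty$, and each derivative of $\rho$ is bounded on $\Sp\times[\tau,\infty)$ for every $\tau>0$. One may take $\tau=0$ if $\rho_0$ satisfies the compatibility conditions of all orders.
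\end{itemize}

\subsection{Spherical caps}

For $R>0$ let
\[
\cC_R:=\varphi\big(\{y:\ |y+cRa|=R,\ \ip ya\ge0\}\big).
\]
Since $\varphi$ is a M\"obius map commuting with the rotations about $\mathbb Ra$, this is a star-shaped capillary spherical cap (possibly flat), symmetric about $\mathbb Ra$. Its graph function is that of $\cC_1$ plus $\log R$. Hence \emph{the volume enclosed by $\cC_R$ is strictly increasing in $R$}.

\begin{prop}\label{caps}
If a star-shaped capillary hypersurface $\Sigma$ lies in a sphere or hyperplane symmetric about $\mathbb Ra$, then $\Sigma=\cC_R$ for some $R$.
\end{prop}

\begin{proof}
The radial graph $\varphi(\Sigma)=\{e^{\rho(z)}z:z\in\Sp\}$ also lies in such a sphere or hyperplane. A hyperplane is impossible, because $\ip ya$ is not constant on the graph. So it lies in a sphere $\{|y-da|=R\}$, and $|d|<R$ because it contains points $y\neq0$ with $\ip ya=0$. The graph is then the whole part of this sphere in the half-space, with normal $(y-da)/R$. As $\varphi$ preserves angles, the capillary condition reads $\ip{(y-da)/R}{-a}=-c$ where $\ip ya=0$. Thus $d=-cR$.
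\end{proof}

\section{A priori estimates}\label{sec4}

Consider a smooth solution of \eqref{flow} and write $\partial_tx=f\nu+\cT$ with $\cT$ tangential. Define
\[
\cL:=\partial_t-u\Delta-\ip{\cT+HX^T-nc\,a^T}{\nabla},
\]
acting componentwise on $\mathbb R^{n+1}$-valued maps. The next proposition is the heart of the paper.

\begin{prop}\label{evol}
Along flow \eqref{flow},
\begin{equation}\label{key}
w\,\cL u-u\,\cL w=q|A|^2-f\ip Zx+n|Z|^2 .
\end{equation}
Consequently,
\begin{equation}\label{super}
\cL\bar u-\frac{2u}w\ip{\nabla w}{\nabla\bar u}\ \ge\ \frac{|A|^2+n|Z|^2}{2w^2}.
\end{equation}
\end{prop}

\begin{proof}
Recall that $\partial_t\nu=-\nabla f+h(\cT)$, $\Delta x=-H\nu$ and $\Delta\nu=\nabla H-|h|^2\nu$. By \eqref{grad},
\[
\nabla f=n\,a^T+nc\,h(a^T)-u\nabla H-Hh(X^T)+HP .
\]
Inserting these formulas into the definition of $\cL$, we get
\begin{equation}\label{Lx}
\cL x=n\ell\,\nu-HX^T+nc\,a^T,\qquad \cL\nu=u|h|^2\nu-HP-n\,a^T .
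\end{equation}
The rest is the chain rule. Let $\{e_i\}$ be an orthonormal tangent frame.

\smallskip
\emph{The function $w$.} By \eqref{Lx}, $\cL\xi=(n\ell+cu|h|^2)\nu-HZ$. Since $w=\frac12|\xi|^2+\text{const}$ and $\ip\xi\nu=s+c$,
\begin{align}
\cL w&=\ip\xi{\cL\xi}-u\,|I+ch|^2\notag\\
&=(n\ell+cu|h|^2)(s+c)-H\ip Zx-u\big(n+2cH+c^2|h|^2\big)\notag\\
&=csu|h|^2-H\big(2cu+\ip Zx\big)+n\big(\ell(s+c)-u\big).\label{Lw}
\end{align}

\emph{The function $u$.} For any $Y\in\mathbb R^{n+1}$,
\[
D_YX=pY+\ip Yax-\ip Yxa,\qquad D^2X(Y,Y)=2\ip YaY-|Y|^2a .
\]
Hence $\ip{D_YX}\nu=\ip Y{p\nu-P}$, $\sum_i\ip{D^2X(e_i,e_i)}\nu=-n\alpha$ and $\sum_i\ip{D_{e_i}X}{h(e_i)}=pH$. It follows that
\begin{align*}
\cL u&=\ip{\cL x}{p\nu-P}+nu\alpha+\ip X{\cL\nu}-2pHu\\
&=u^2|h|^2-2pHu+n\big(p\ell-c\ip aP+u\alpha-\ip X{a^T}\big),
\end{align*}
where the two terms $\pm H\ip XP$ have canceled. As $\ip aP=\alpha p-s$ and $\ip X{a^T}=p^2-q-u\alpha$, this is
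\begin{equation}\label{Lu}
\cL u=u^2|h|^2-2pHu+n(w+2u\alpha).
\end{equation}

\emph{The combination.} By \eqref{Lw} and \eqref{Lu},
\begin{align*}
w\cL u-u\cL w&=(w-cs)u^2|h|^2-Hu\big(2(wp-cu)-\ip Zx\big)\\
&\qquad+n\big(w^2+2uw\alpha-\ell u(s+c)+u^2\big).
\end{align*}
Here $w-cs=q$, and by \eqref{alg1}, $wp-cu=q\ell$ and $w\alpha=\ell s-u$. So the last bracket is the right-hand side of \eqref{alg2}, and
\[
w\cL u-u\cL w=q\big(u^2|h|^2-2\ell Hu+n\ell^2\big)+(Hu-n\ell)\ip Zx+n|Z|^2 .
\]
This is \eqref{key}.

By the quotient rule, the left-hand side of \eqref{super} equals $w^{-2}(w\cL u-u\cL w)$. Moreover $|f|=|\tr A|\le\sqrt n\,|A|$, so
\[
|f\ip Zx|\le\tfrac12|x|^2|A|^2+\tfrac n2|Z|^2 .
\]
Since $q-\frac12|x|^2=\frac12$, inequality \eqref{super} follows.
\end{proof}

The height and gradient estimates now come together. We parametrize the flow over $M=\Sp$ by the solution $\rho$ given by (P1).

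\begin{prop}\label{C1}
The function $m(t):=\min_M\bar u(\cdot,t)$ is nondecreasing on $[0,T^*)$, and
\[
\sqrt{1+|\nabla^\sigma\rho|^2}\,\cosh\rho\le\frac2{m(0)\sin^2\theta}\qquad\text{on }\Sp\times[0,T^*).
\]
\end{prop}

\begin{proof}
By \eqref{uv} we have $u>0$, so $\cL$ is parabolic and $m(0)>0$. In view of \eqref{super} and $\nabla_\mu\bar u=0$, the maximum principle shows that $m$ is nondecreasing for $t>0$, and $m$ is continuous at $t=0$. Hence $u\ge m(0)w\ge\frac12m(0)\sin^2\theta$. The estimate follows from \eqref{uv}, since $\ip za\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Proposition \ref{C1} and (P2), the flow exists for all time, is star-shaped, and satisfies uniform $C^\infty$ estimates. The function $m(t)$ is nondecreasing and bounded, because $u\le1$ and $w\ge\frac12\sin^2\theta$. So it has a limit $m_\infty>0$.

Let $t_j\to\infty$. After passing to a subsequence, $\rho(\cdot,t_j+t)$ converges smoothly on $\Sp\times[-1,1]$ to a solution of \eqref{scalar}. On this solution $\min_M\bar u(\cdot,t)=m_\infty$ for every $t$. By \eqref{super} and $\nabla_\mu\bar u=0$, the strong maximum principle and the Hopf lemma give $\bar u\equiv m_\infty$ for $t\le0$. Then \eqref{super} forces $A=0$ and $Z=0$ on the limit $\Sigma_\infty$ of $\Sigma_{t_j}$. In other words,
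\[
h=\kappa I,\qquad \nu=\kappa x-m_\infty^{-1}a,\qquad\text{where }\kappa:=\ell/u .
\]
By the first equation $\Sigma_\infty$ is umbilical, so $\kappa$ is constant. By the second, $\Sigma_\infty$ lies in a sphere centered on $\mathbb Ra$ if $\kappa\ne0$, and in a hyperplane orthogonal to $a$ if $\kappa=0$. Proposition \ref{caps} gives $\Sigma_\infty=\cC_R$ for some $R$.

By Proposition \ref{vol}, $\cC_R$ encloses the same volume as $\Sigma_0$, and this determines $R$. All subsequential limits therefore coincide, and the whole flow converges to $\cC_R$ in $C^\infty$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Because of the angle condition, the boundary terms in the first variation of $E$ cancel, and $\frac d{dt}E(\Sigma_t)=\int_{\Sigma_t}Hf$. Let $\mathring h$ be the trace-free part of $h$. The Codazzi equation and \eqref{DZ} give
\[
\dv\big(HZ-h(Z)\big)=Hf-\tr(hA)=\tfrac{n-1}nHf+u|\mathring h|^2 ,
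\]
where the last two terms of \eqref{DZ} cancel again because $h(I+ch)$ is symmetric. By Proposition \ref{bdry}, the left-hand side has integral zero. We thus recover the formula of \cite{WW},
\[
\frac d{dt}E(\Sigma_t)=-\frac n{n-1}\int_{\Sigma_t}u|\mathring h|^2\le0 .
\]
Theorem \ref{main} now yields $E(\Sigma_0)\ge E(\cC)$. If equality holds, then $\Sigma_t$ is umbilical for all $t>0$. By continuity so is $\Sigma_0$, which is therefore a spherical cap.
\end{proof}

\end{document}
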